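\documentclass[11pt,a4paper,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=25mm]{geometry}

\newcommand{\p}{\partial}
\newcommand{\dd}{\mathrm d}
\newcommand{\dv}{\mathrm d_{\mathrm v}}
\newcommand{\E}{\mathcal E}
\newcommand{\CC}{\mathcal C}
\newcommand{\F}{\mathbb F}
\newcommand{\ad}{\mathop{\rm ad}\nolimits}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
{\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{note}{Note}}

\begin{document}

\par\noindent{\LARGE\bf Universal coverings and nonlocal symmetries\\ of diffusion--convection equations\par}

{\vspace{5mm}\par\noindent\hspace*{8mm}\parbox{140mm}{\small
Nonlocal symmetries of diffusion--convection equations are described for all orders and all finite sets of
potentials or pseudopotentials. They are shown to be generated from Lie symmetries with the help of
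potential equivalence transformations (PETs). The description is derived from an alternative that is proved for every
second-order evolution equation. Either at most three potentials linearize the equation, or it has a universal
covering with at most five nonlocal variables, on which all its nonlocal symmetries become contact ones.
The bound five is attained.
}\par\vspace{5mm}}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

The subject of this paper is the nonlocal symmetries of the diffusion--convection equations
\begin{equation}\label{dc}
u_t=(d(u)u_x)_x+k(u)u_x,\qquad d\ne0,
\end{equation}
and of the general second-order evolution equations
\begin{equation}\label{gen}
u_t=H(t,x,u,u_x,u_{xx}),\qquad a:=H_{u_{xx}}\ne0.
\end{equation}

Potential symmetries were introduced by Bluman, Reid and Kumei~\cite{BRK}. For class~\eqref{dc} and the single
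potential $v$ with $v_x=u$, they were studied by Sophocleous~\cite{So}. Popovych and Ivanova~\cite{PI} completed their
classification and proved that all of them arise from Lie symmetries via the potential equivalence transformations (PETs)
of Lisle~\cite{Li}. They asked whether this persists for wider classes of equations and for other kinds of symmetries.

Later, all potential conservation laws of~\eqref{dc} were found in~\cite{PI2}. Lie symmetries of systems with one or two
potentials were classified in~\cite{IPS} for a variable-coefficient extension of~\eqref{dc}; see also~\cite{AGI,BL} for $k=0$.
A relation between potential and contact symmetries was pointed out by Zhdanov~\cite{Zh}. For the heat equation, the problem of
finding all potential symmetries was posed in~\cite{IP}, infinite series of them were constructed in~\cite{PKI}, and the local
generalized symmetries are described in~\cite{KP}. For class~\eqref{gen}, one knows the local conservation laws~\cite{BG,PS}, the
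irreducible $\mathfrak{sl}_2$-valued zero-curvature representations~\cite{Ma}, and the integrable equations with local or weakly
nonlocal symmetries~\cite{Sv,SS1,SS2}. Zero-curvature representations of general scalar evolution equations are studied in~\cite{IM}.
In each of the above classifications the kind of nonlocal variables is prescribed in advance.

Here we admit all finite-dimensional coverings in the sense of Krasil'shchik and Vinogradov~\cite{KV} and symmetries of all orders.
We prove that an equation~\eqref{gen} either is linearized by at most three potentials or has at most five independent nonlocal
variables (Theorem~\ref{alt}). In the second case a single equation of the form~\eqref{gen} turns all its nonlocal symmetries into
contact ones (Theorem~\ref{univ}). For class~\eqref{dc} this gives our main result, Theorem~\ref{main}, which extends the theorem
of~\cite{PI} from Lie symmetries of one potential system to all nonlocal symmetries.

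Section~2 contains definitions and the known results that we use. Coverings of equations~\eqref{gen} are classified in Section~3,
and nonlocal symmetries are reduced to contact ones in Section~4. Class~\eqref{dc} is analyzed in Section~5.
The example of Section~6 shows that the bounds for non-linearizable equations are sharp.

\section{Definitions and known results}

All functions are real-analytic, and all statements are local and refer to generic points. An equation is always restricted to an
open set over which the coverings under discussion are defined. We write $u_k=\p_x^ku$, $D=D_x$ and $H_*=aD^2+H_{u_1}D+H_u$.
For functions, $f\equiv g$ means that $f-g$ is a total derivative with respect to the space variable.

\begin{definition}
An $n$-dimensional {\em covering} of an equation $\E$ from class~\eqref{gen} is a system $w_x=A$, $w_t=B$ for $w=(w^1,\dots,w^n)$
that is compatible by virtue of~$\E$. Here $A$ and $B$ depend on $t$, $x$, $w$ and finitely many~$u_k$, and invertible changes of $w$
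depending on these variables are allowed. The operators $D$ and $D_t$ are extended to~$w$. The covering is {\em irreducible} if
$Df=D_tf=0$ only for constant~$f$. A {\em nonlocal symmetry} of $\E$ is a function $Q$ on an irreducible covering such that $D_tQ=H_*Q$.
\end{definition}

Such functions $Q$ are also known as shadows. The $u$-characteristic of any Lie or generalized symmetry of a covering system
satisfies $D_tQ=H_*Q$. Irreducibility only amounts to fixing integration constants (Lemma~\ref{free}).
A {\em potential system} is a covering built by adding potentials one at a time, each for a nontrivial conservation law of the
preceding system. It is irreducible, since a first integral would express some potential through the preceding variables.

\begin{proposition}[\cite{Mag,PS}]\label{known}
Contact transformations in class~\eqref{gen} have the form $\tilde t=T(t)$, $\tilde x=X(t,x,u,u_x)$, $\tilde u=U(t,x,u,u_x)$.
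Those between quasi-linear equations are point transformations. Any conservation law of a quasi-linear equation has a density $F(t,x,u)$.
\end{proposition}

Under these transformations $\tilde a=a(DX)^2/T_t$. Hence the property $|a|^{-1/2}\equiv0$ is invariant.

For equation~\eqref{dc} we put $\Phi'=d$ and $K'=-k$. The system $v_x=u$, $v_t=du_x-K$ is equivalent to, and has the same Lie
symmetries as, the potential equation
\begin{equation}\label{pot}
v_t=D\Phi(v_x)-K(v_x).
\end{equation}
PETs are the transformations $\tilde t=\varepsilon_1t+\varepsilon_2$,
$\tilde x=\varepsilon_1'x+\varepsilon_2'v+\varepsilon_3't+\varepsilon_4'$,
$\tilde v=\varepsilon_1''x+\varepsilon_2''v+\varepsilon_3''t+\varepsilon_4''$ with
$\varepsilon_0:=(\varepsilon_1'\varepsilon_2''-\varepsilon_2'\varepsilon_1'')/\varepsilon_1\ne0$. They act by
\begin{equation}\label{pet}
\tilde u=\frac{\varepsilon_1''+\varepsilon_2''u}{\varepsilon_1'+\varepsilon_2'u},\qquad
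\tilde\Phi=\varepsilon_0\Phi+{\rm const},\qquad
\tilde K=\frac{\varepsilon_0K}{\varepsilon_1'+\varepsilon_2'u}+\frac{\varepsilon_3'\tilde u-\varepsilon_3''}{\varepsilon_1}.
\end{equation}

\begin{theorem}[\cite{PI}]\label{old}
The Lie symmetries of equations~\eqref{pot} are generated from those of equations~\eqref{dc} by prolongation to~$v$, by PETs
(complex ones for two families) and by the transformation $\tilde x=e^x$, $\tilde u=e^{-x}u$, $\tilde v=v$.
\end{theorem}

\section{Classification of coverings}

Let $\F$ be the field of meromorphic functions on a covering, and let $\dv=\dd-\dd x\wedge D-\dd t\wedge D_t$, where $D$ and $D_t$ act on
forms as Lie derivatives. The space $\CC$ of Cartan forms has the $\F$-basis $\theta_k=\dv u_k$, $\dv w^i$. It is a finitely generated
module of rank one over the principal ideal domain $\F[D]$. We write $\theta=\theta_0$. The first lemma adapts an argument from
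control theory~\cite{AMP}.

\begin{lemma}\label{free}
A covering is irreducible iff the module $\CC$ is free. In this case $Df=0$ implies $f=f(t)$.
Any covering is foliated by irreducible coverings, called its components.
\end{lemma}

\begin{proof}
The torsion submodule $T$ meets $\F[D]\theta$ trivially, so $\dim_\F T\le n$. It is invariant under~$D_t$, and $\CC/T$ is free on one
generator~$\omega$. The image of $\dv T$ in $\Lambda^2(\CC/T)$ is a finite-dimensional $D$-invariant space. It vanishes, because $D$
raises the largest index $j$ occurring in a nonzero form $\sum_{i<j}c_{ij}D^i\omega\wedge D^j\omega$. By the Frobenius theorem, $T$ is
spanned by differentials~$\dd f$, and $\dd f\in\CC$ means that $Df=D_tf=0$. Conversely, the differential of any first integral lies in~$T$.
These integrals can be taken as a part of the variables~$w$. On their generic level sets the module of Cartan forms is cyclic of rank
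one and hence free. Finally, if $T=0$ and $Df=0$, then $\dv f=0$, so $f$ depends on $(t,x)$ only and therefore on $t$ only.
\end{proof}

The {\em product} of two coverings is the union of their systems. If both factors are irreducible, each component of the product is an
irreducible covering of either factor.

\begin{theorem}\label{scalar}
Any irreducible covering of an equation from class~\eqref{gen} is, in suitable coordinates $t,y,z,z_1,z_2,\dots$, an equation
$z_t=G(t,y,z,z_y,z_{yy})$ from the same class, and $G_{z_{yy}}=a(Dy)^2$.
\end{theorem}

\begin{proof}
Let $\omega$ generate $\CC$, and put $\omega_i=D^i\omega$. Then
\begin{equation}\label{PL}
\theta=P\omega,\qquad D_t\omega=L\omega,\qquad (D_t-H_*)\circ P=P\circ(D_t-L)
\end{equation}
for some $P,L\in\F[D]$. The order of $P$ is $\dim_\F\CC/\F[D]\theta=n$. Comparing leading terms gives $L=aD^2+bD+c$.
Applying $\dv$ to $D_t\omega=L\omega$, we see that $(D_t-L)\dv\omega$ lies in the ideal $I$ generated by $\omega_0$, $\omega_1$, $\omega_2$.

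Write $\dv\omega=\sum_{i<j}c_{ij}\omega_i\wedge\omega_j$ and call $i+j$ the weight of a term. We have
\[
(D_t-L)(c_{ij}\omega_i\wedge\omega_j)=-2ac_{ij}\,\omega_{i+1}\wedge\omega_{j+1}+\text{terms of weight}\le i+j+1,
\]
and each term on the right contains some $\omega_l$ with $l\le i+1$. So the terms with $i\le1$ are mapped into~$I$. If there were terms
with $i\ge2$, those of the greatest weight would give a nonzero contribution modulo~$I$. Hence $c_{ij}=0$ for $i\ge2$.

Thus $\dd\omega=(\dd x+\zeta)\wedge\omega_1$ modulo $\dd t$ and $\omega$, where $\zeta\in\CC$. By the Darboux theorem with the
parameter~$t$, we can rescale $\omega$ so that $\omega=\dd z-z_1\dd y-G\dd t$ with independent $t,y,z,z_1$. By Lemma~\ref{free}, $Dy\ne0$.
The fields $D_y=(Dy)^{-1}D$ and $\tilde D_t=D_t-(D_ty)D_y$ commute and annihilate~$\omega$, so $z_1=D_yz$ and $G=\tilde D_tz$.
Put $z_k=D_y^kz$. The forms $D_y^k\omega=\dd z_k-z_{k+1}\dd y-(\tilde D_tz_k)\dd t$ are a basis of~$\CC$, so $t,y,z,z_1,\dots$ are
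coordinates. The equality $\sum_kG_{z_k}D_y^k\omega=\tilde D_t\omega=(L-(D_ty)D_y)\omega$ shows that $G$ is of order two with
$G_{z_2}=a(Dy)^2$.
\end{proof}

\begin{definition}
An equation is {\em linearizable} if, over some open set, it has an irreducible covering that is contact equivalent to a linear equation.
\end{definition}

In the next two lemmas $t$ is a parameter, i.e., forms are taken modulo~$\dd t$. For the equation~$\E$, let $\Omega$ be the span of all
its differentials and let $\Omega_k=\langle\dd x,\dd u_0,\dots,\dd u_k\rangle$. For an irreducible covering $\tilde\E$, let
$\tilde\Omega_k=\langle\dd y,\dd z_0,\dots,\dd z_k\rangle$, and let $J^k$ be the space of $(y,z_0,\dots,z_k)$.
Spans are taken over the functions on the covering.

\begin{lemma}\label{shift}
If $\tilde\E$ has dimension $n$, then $\Omega_k=\tilde\Omega_{k+n}\cap\Omega$ for all $k\ge1$.
\end{lemma}

\begin{proof}
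Now put $\omega_i=\dd z_i-z_{i+1}\dd y$. The highest form occurring in $\theta_j$ is $\omega_{j+n}$, so it suffices to show that
$\dd x\in\tilde\Omega_{n+1}$. Write $\lambda\theta=\omega_n+\sum_{i<n}p_i\omega_i$ and take the Lie derivative along $V=\p/\p z_r$
with $r\ge n+2$. Since $\dd\theta=\dd x\wedge\theta_1$, we get $V(\lambda)\theta+\lambda V(x)\theta_1=\sum_{i<n}V(p_i)\omega_i$.
Hence $V(x)=0$.
\end{proof}

Below, the right-hand sides of a covering are regarded as vector fields on the space of~$w$.

\begin{lemma}\label{normal}
An irreducible covering with $n\ge2$ is reduced, by a contact transformation of $\E$ preserving $t$ and a change of~$w$, to the form
\[
u_t=D(D\Phi+g)+f,\qquad w_x=uA,\qquad w_t=(D\Phi+g)A-\Phi A_x+C.
\]
Here $\Phi,f,g$ are functions of $(t,x,u)$, $\Phi$ is any antiderivative of $a$ in~$u$, and the fields $A$ and $C$ depend on $(t,x,w)$.
The fields $A$ and $A_x$ are pointwise independent and, with $\delta=\p_t+\ad C$,
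\begin{equation}\label{star}
fA-gA_x+\Phi A_{xx}+u\Phi[A,A_x]+u\,\delta A-C_x=0.
\end{equation}
\end{lemma}

\begin{proof}
Put $S_j=\tilde\Omega_{n-j}\cap\Omega$ for $j=0,1$. By Lemma~\ref{shift}, $S_1\subset S_0\subset\Omega_1$, these spaces have dimensions
$1,2,3$, and $\theta\in S_0\setminus S_1$. Take the product of two copies of the covering, with variables $w$ and~$w'$. Let $Z$ be a
generic component of it, of dimension $N$ over~$\E$. Applying Lemma~\ref{shift} to both projections $Z\to\tilde\E$, we get
$S_j(w)=\Omega^Z_{N-j}\cap\Omega=S_j(w')$. So $S_j$ does not depend on~$w$.

If $\sigma\in S_j$ is a form on $\E$, then $\dd\sigma$ lies both in $\Lambda^2\Omega$ and in the ideal generated by $\tilde\Omega_{n-j}$.
Hence it lies in the ideal generated by~$S_j$. Thus $S_1=\langle\dd x'\rangle$ and $S_0=\langle\dd x',\dd u'\rangle$ for some functions
$x',u'$ of $(t,x,u,u_1)$. They define a contact transformation since $\theta\in S_0$. We rename them $x$ and~$u$.

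Choose $w$ so that $(x,w)$ are coordinates on $J^{n-1}$. Then $(x,w,u)$ and $(x,w,u,u_1)$ are coordinates on $J^n$ and $J^{n+1}$.
Therefore $w_x=\hat A(t,x,u,w)$ and $w_t=B(t,x,u,u_1,w)$. As $u$ varies, the vector $\p_x+\hat A$ turns within the two-dimensional
Cartan plane of~$J^{n-1}$. So $\hat A_u\ne0$ and $\hat A_{uu}=\lambda\hat A_u$. On~$Z$ the functions $x,w,w'$ have order at most $N-1$
and $u$ has order~$N$, so the same argument gives one factor $\lambda$ for both $w$ and~$w'$. Hence $\lambda=\lambda(t,x,u)$, and a
point change of $u$ makes $\hat A=A^0+uA$. Straightening $\p_x+A^0$, we get $A^0=0$. If $A_x$ were proportional to~$A$, there would be
a function $\varphi(t,w)$ with $\varphi_w\ne0$ and $D\varphi=0$, contrary to Lemma~\ref{free}.

The compatibility condition is $HA+uA_t-DB+u[B,A]=0$, where $D$ does not act on~$w$. Its $u_2$-derivative gives $B_{u_1}=aA$.
So $B=FA+B^0(t,x,u,w)$, where $F=F(t,x,u,u_1)$ and $F_{u_1}=a$. Then $(H-DF)A-FA_x-u_1B^0_u$ does not depend on~$u_1$.
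Hence $F$ and $H-DF$ are affine in~$u_1$. We can therefore take $F=D\Phi+g$ with $g$ such that $f=H-DF$ is free of~$u_1$.
Then $B^0_u=-\Phi_uA_x$, and what remains of the compatibility condition is~\eqref{star}.
\end{proof}

This form can be restored after any change of $t$, any change $x\to X(t,x)$ and any affine change of $u$ with coefficients depending on $(t,x)$.

\begin{lemma}\label{two}
If $n\ge3$, one can assume that $\Phi=u$ or $\Phi=-c(t,x)/u$. If $|a|^{-1/2}\equiv0$, the first case occurs.
\end{lemma}

\begin{proof}
If $A_{xx}$ and $[A,A_x]$ both belonged to the distribution $\langle A,A_x\rangle$, it would be involutive and independent of~$x$.
Its first integrals would contradict Lemma~\ref{free}. So, at a fixed~$w$, some covector annihilates $A$ and $A_x$ but not both of these
fields. Applying it to~\eqref{star}, we find that $\Phi$ is fractional linear in~$u$. If $\Phi$ is affine, we make $a=1$ by changing
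$x$ and the sign of~$t$. Otherwise we shift~$u$, and then $|a|^{-1/2}=|c|^{-1/2}|u|\not\equiv0$.
\end{proof}

\begin{lemma}\label{typeI}
If $n\ge3$ and $\Phi=u$, then $\E$ is linear or is linearized by one potential. In particular, it has a nontrivial conservation law.
\end{lemma}

\begin{proof}
Put $A_k=\p_x^kA$. Splitting~\eqref{star} with respect to $u$ gives
\[
\varphi:=[A,A_1]=\alpha A+\beta A_1,\qquad \delta A=-A_2+pA+qA_1,\qquad C_x=rA+sA_1
\]
with coefficients depending on $(t,x)$, and $f=r-pu-\alpha u^2$, $g=\beta u^2+qu-s$. By the preceding proof, $A,A_1,A_2$ are independent.
Let $\Gamma=[A_1,A_2]$. We have $[A,A_2]=\varphi_x$, $[A,A_3]=\varphi_{xx}-\Gamma$ and $\delta A_1=(\delta A)_x+s\varphi$.
The Leibniz rule for $\delta\varphi$ and the Jacobi identity for $A,A_1,A_2$ read
\begin{equation}\label{jac}
2\Gamma=\delta\varphi+\varphi_{xx}-q\varphi_x-(2p+q_x+s\beta)\varphi,\qquad
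[A,\Gamma]=[\varphi,A_2]+[A_1,\varphi_x].
\end{equation}
If $\beta=0$, then $\Gamma-\alpha_xA_1$ is a multiple of~$A$, and the second equation becomes $\alpha\alpha_xA=\alpha^2A_1$.
So $\alpha=0$ and $\E$ is linear.

If $\beta\ne0$, we make $\alpha=0$ by rescaling $A$ and $u$ with a function of $(t,x)$. Then~\eqref{jac} becomes
\[
2\Gamma=\beta p_xA+(\beta_t+\beta_{xx}-q\beta_x-p\beta)A_1+2\beta_xA_2,\qquad [A,\Gamma]=2\beta\Gamma.
\]
The components of the last equation along $A$, $A_2$ and $A_1$ give, in turn, $p_x=0$, $\beta_x=0$ and $\beta_t=p\beta$.
So $U=\beta u$ satisfies $U_t=D(U_x+U^2+qU+h)$ for some $h(t,x)$. If $V$ is the potential with $V_x=U$, then $z=e^V$ satisfies
$z_t=z_{xx}+qz_x+hz$.
\end{proof}

\begin{lemma}\label{typeII}
If $n\ge5$ and $\Phi=-c/u$, one can assume that $c=1$, that $f$ and $g$ are affine in~$u$, and that
\begin{equation}\label{dens}
D_tu\equiv-(s+px)u,\qquad D_t(xu)\equiv-(r+qx+\beta x^2)u,
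\end{equation}
where $p,q,r,s,\beta$ are functions of~$t$. If $n\ge6$, then also $\beta p=0$.
\end{lemma}

\begin{proof}
By~\eqref{star}, the fields $A_{xx}$, $\delta A$ and $C_x+c[A,A_x]$ are combinations of $A$ and $A_x$ with coefficients depending on
$(t,x)$. The first condition gives $A=\lambda_1X+\lambda_2Y$, where $\lambda_i=\lambda_i(t,x)$ and $X,Y$ are independent of~$x$.
Taking $\lambda_2/\lambda_1$ as the new $x$ and rescaling~$u$, we get $A=X+xY$. This change replaces $c$ by $c\lambda_1^2$.
By Lemma~\ref{free}, the Lie algebra generated by $X$ and $Y$ has rank~$n$. Put $Y_k=(\ad X)^kY$ and $\varphi=[Y_0,Y_1]$.
Let $V_k$ be the span of $X,Y_0,\dots,Y_k$ over the functions of~$t$.

The third condition gives $C=C^0-mY_1+k_1X+k_2Y$, where $C^0_x=0$, $m_x=c$ and $m,k_1,k_2$ depend on $(t,x)$.
With $\delta_0=\p_t+\ad C^0$, the second condition shows that
\[
\delta_0X+x\,\delta_0Y+m(Y_2+x\varphi)
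\]
is a combination of $X,Y,Y_1$ with coefficients depending on $(t,x)$. Since $n>3$, at a fixed $w$ some covector annihilates $X,Y,Y_1$ but
not both $Y_2$ and~$\varphi$. Hence $m$ is fractional linear in~$x$. So $c\lambda_1^2$ is independent of $x$ for some $\lambda_1$ affine
in~$x$. After repeating the above change with this $\lambda_1$ and reparametrizing~$t$, we have $c=1$ and $m=x$.
Splitting with respect to $x$ and adding a suitable element of $V_0$ to~$C^0$, we obtain
\[
\delta_0X=sX+rY,\qquad \delta_0Y=-Y_2+pX+qY,\qquad \varphi=\alpha X+\beta Y+\gamma Y_1
\]
with coefficients depending on~$t$. The components of~\eqref{star} along $X$ and $Y$ are now
\[
f=\p_xk_1-(s+px+\alpha x^2)u,\qquad xf-g=\p_xk_2-(r+qx+\beta x^2)u.
\]
Since $D_tu\equiv f$ and $D_t(xu)\equiv xf-g$, it remains to examine $\alpha$ and $\beta p$.

Put $\Gamma=[Y_1,Y_2]$. Applying $\ad X$ to $\varphi$ gives $[Y_0,Y_2]=\beta Y_1+\gamma Y_2$ and
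$[Y_0,Y_3]=\beta Y_2+\gamma Y_3-\Gamma$. Also $\delta_0Y_1=-Y_3+(q+s)Y_1$ and $\delta_0Y_2+Y_4\in V_2$.
The Leibniz rule for $\delta_0\varphi$ yields
\[
\Gamma=bX+b_0Y_0+b_1Y_1+b_2Y_2\in V_2,\qquad 2b=\alpha_t-2q\alpha+\beta p.
\]
Thus $[Y_0,Y_k]\in V_k$ for $k\le3$. If $Y_{k+1}\in V_k$ for such a~$k$, then $V_k$ is invariant under $\ad X$ and $\ad Y$, and so
$n\le k+2$. Modulo~$V_2$, the Jacobi identity for $Y_0,Y_1,Y_2$ is $\alpha Y_3=0$. As $n\ge5$, we get $\alpha=0$.

Next put $\Gamma'=[Y_2,Y_3]$ and compute modulo~$V_3$. We have $[Y_1,Y_3]=b_0Y_1+b_1Y_2+b_2Y_3$ and $[Y_1,Y_4]=b_2Y_4-\Gamma'$.
The Leibniz rule for $\delta_0\Gamma$ gives $-b_2Y_4=2\Gamma'-b_2Y_4$, so $\Gamma'\in V_3$.
The Jacobi identity for $Y_1,Y_2,Y_3$ then becomes $bY_4=0$. If $n\ge6$, this gives $\beta p=2b=0$.
\end{proof}

These lemmas lead to the following alternative.

\begin{theorem}\label{alt}
For an equation $\E$ from class~\eqref{gen} the following are equivalent:

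{\rm(i)} $\E$ is linearizable;

{\rm(ii)} $\E$ has an irreducible covering of dimension at least six;

{\rm(iii)} a potential system of $\E$ with at most three potentials is contact equivalent to a linear equation.

\noindent If they fail, any potential system of $\E$ has at most four potentials.
\end{theorem}

\begin{proof}
Clearly (iii) implies (i). A linear equation for $z(t,y)$ has potentials with $w^i_y=\alpha^iz$, $i=1,\dots,n$, where the $\alpha^i$ solve
the adjoint equation. By the Cauchy--Kovalevskaya theorem they can be chosen with nonzero Wronskian, for any~$n$. Then $D_yf=0$ forces
$f=f(t,w)$ and $\sum_i\alpha^if_{w^i}=0$, whence $f=f(t)$. So (i) gives irreducible coverings of arbitrarily large dimension, and (ii) follows.

Now suppose that $\E$ has an irreducible covering $\tilde\E$ with $n\ge5$. If $\Phi=u$, then (iii) holds by Lemma~\ref{typeI}.
Otherwise we have~\eqref{dens}. Assume that $\beta p=0$, which is automatic under~(ii). Then either $u$ or the pair $(u,xu)$ satisfies,
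modulo total derivatives, a linear system of ordinary differential equations in~$t$. Hence $u$ is a combination, with coefficients
depending on~$t$, of at most two conserved densities. On the corresponding potential system $\E'$ we have $|a|^{-1/2}=|u|\equiv0$.
By Theorem~\ref{scalar}, $\E'$ is an equation from class~\eqref{gen} with the same property. A component of the product of $\E'$ and
$\tilde\E$ has dimension at least $n-2\ge3$ over~$\E'$. Lemmas~\ref{two} and~\ref{typeI} applied to $\E'$ give~(iii).

Finally, let a non-linearizable $\E$ have five potentials. Then~\eqref{dens} holds with $\beta p\ne0$, and $\E$ has a nontrivial conserved
density $F(t,x,u)$. After integration by parts in $D_tF\equiv0$, the coefficient of $u_x^2$ gives $F_{uu}=0$, so $F\equiv\lambda(t,x)u$.
The coefficient of $u^{-1}$ gives $\lambda=\lambda_0(t)+\lambda_1(t)x$. By~\eqref{dens}, the coefficients of $x^2u$ and $xu$ give
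$\beta\lambda_1=0$ and then $p\lambda_0=0$. So $F$ is trivial, a contradiction.
\end{proof}

\begin{note}\label{large}
By taking products, we see that every irreducible covering of a linearizable equation itself has irreducible coverings of arbitrarily
large dimension.
\end{note}

\section{Reduction of nonlocal symmetries to contact ones}

The next lemma uses the method of canonical densities, as in~\cite{Sv,SS1}. We give a proof that allows explicit dependence on~$t$.

\begin{lemma}\label{contact}
If an equation $z_t=G$ from class~\eqref{gen} has no nontrivial conservation laws, then any of its generalized symmetries is a contact
one, i.e., it has a characteristic $q=\tau(t)G+W(t,y,z,z_1)$.
\end{lemma}

\begin{proof}
Here $D=D_y$. Let $L=G_*=aD^2+bD+c$, where we may take $a>0$. Let $R=q_*=rD^m+r_1D^{m-1}+\cdots$ with $r>0$ and $m\ge2$.
Linearizing $D_tq=Lq$, we get $R_t-[L,R]=L_q$, where $L_q$ is obtained by applying the evolutionary field of $q$ to $a,b,c$.
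The coefficient of $D^{m+1}$ gives $r=\tau(t)a^{m/2}$, which settles the case $m=2$.

Let $m\ge3$. The coefficient of $D^m$ is
\[
D_tr=\bigl(aD^2r-\tbinom m2rD^2a\bigr)+\bigl(2aDr_1-(m-1)r_1Da\bigr)+\bigl(bDr-mrDb\bigr).
\]
After multiplication by $a^{-(m+1)/2}$, the three brackets become the total derivatives of $\frac m2(2-m)\tau a^{-1/2}Da$,
$2a^{(1-m)/2}r_1$ and $-m\tau a^{-1/2}b$. So $r^{-1/m}$ is a conserved density, and hence $a^{-1/2}=D\psi$ with $\psi=\psi(t,y,z,z_1)$.
A contact transformation with $\tilde y=\psi$ makes $a=1$.

Now $L_q$ has order at most one. The coefficient of $D^m$ gives $2Dr_1=m\tau Db+\tau_t$, and that of $D^{m-1}$ gives
$D_tr_1\equiv mbDr_1\equiv\frac m2\tau_tb$. So $D_tb\equiv0$, whence $b=D\psi$ with a new $\psi=\psi(t,y,z)$.
The change $\tilde z=\int e^{\psi/2}\dd z$ makes $b=0$ and $c=c(t,y,z)$.

Now $L_q$ has order zero. The coefficient of $D^{m-1}$ shows that $2r_2-m\tau c$ depends on $(t,y)$ only, and that of $D^{m-2}$ gives
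$2D_tr_2\equiv(m-1)\tau_tc$. So $\tau^{1/m}c$ is a conserved density, whence $c\equiv0$ and $c_z=0$.
The equation is therefore linear and has nontrivial conservation laws, a contradiction.
\end{proof}

Let $\tilde\E$ be an irreducible covering of~$\E$ of dimension~$n$, and take $\omega=\dd z-z_1\dd y-G\dd t$ in~\eqref{PL}.
Then $P$ maps symmetries of $\tilde\E$ to nonlocal symmetries of~$\E$. Conversely, let $Q$ be a nonlocal symmetry of $\E$ defined on
$\tilde\E$ or on a covering of~$\tilde\E$. By~\eqref{PL}, the system
\begin{equation}\label{lift}
Pq=Q,\qquad D_tq=Lq
\end{equation}
is compatible. It defines a further covering with the variables $q,Dq,\dots,D^{n-1}q$ (cf.\ the reconstruction of shadows in~\cite{KV}).

\begin{theorem}\label{univ}
A non-linearizable equation $\E$ from class~\eqref{gen} has a {\em universal} covering~$\hat\E$, i.e., an irreducible covering that
covers all its irreducible coverings. It has dimension $N\le5$ and is itself an equation from class~\eqref{gen}.
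Every nonlocal symmetry of~$\E$, pulled back to~$\hat\E$, equals $Pq$ for a contact symmetry $q$ of~$\hat\E$.
The contact symmetries with $Pq=0$ form an $N$-dimensional space.
\end{theorem}

\begin{proof}
By Theorem~\ref{alt}, there is an irreducible covering $\hat\E$ of maximal dimension $N\le5$. It belongs to class~\eqref{gen} by
Theorem~\ref{scalar}. By maximality, all components of any covering of $\hat\E$ are zero-dimensional. In other words, every compatible
system $w_x=A$, $w_t=B$ over $\hat\E$ has a full family of solutions that are functions on~$\hat\E$.

We use this three times. For the product of $\hat\E$ with another irreducible covering, it gives universality.
For potentials, it shows that $\hat\E$ has no nontrivial conservation laws. For~\eqref{lift}, it gives an $N$-dimensional affine space
of generalized symmetries $q$ of $\hat\E$ with $Pq=Q$. These are contact symmetries by Lemma~\ref{contact}.
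\end{proof}

\section{Analysis of diffusion--convection equations}

The potential conservation laws in the next lemma are known~\cite{PI2}. The new assertion is that in the non-linearizable cases there are
no other nonlocal variables of any kind.

\begin{lemma}\label{table}
Up to PETs, the equations~\eqref{dc} and their universal coverings are those of Table~1.
\end{lemma}

\begin{center}
{\bf Table 1.} Universal coverings for class~\eqref{dc}\\[1ex]
\small\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|l|c|}
\hline
Case & Arbitrary elements & Universal covering & Dimension\\
\hline
1 & $K\notin\langle1,u,\Phi,u\Phi\rangle$ & equation~\eqref{pot} & 1\\
2 & $K=-\varepsilon\Phi$, \ $\Phi$ not fractional linear & $z_t=\Phi(z_{xx}+\varepsilon z_x)$, \ $v=z_x+\varepsilon z$ & 2\\
3 & $\Phi=u$, \ $K=-\varepsilon u^2$ & none (linearizable) & --\\
\hline
\end{tabular}\\[1ex]
Here $\varepsilon\in\{0,1\}$.
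\end{center}

\begin{proof}
Let $F(t,x,v)$ be a nontrivial conserved density of~\eqref{pot}, and let $\lambda=F_v$. Then
$F_t-(\lambda_x+\lambda_vu)\Phi-\lambda K\equiv0$, so this expression is affine in~$u$. Hence $K\in\langle1,u,\Phi,u\Phi\rangle$.
By~\eqref{pet}, such a $K$ is reduced to $-\varepsilon\Phi$. Conversely, for $K=-\varepsilon\Phi$ the density $e^{\varepsilon x}v$ is
conserved and has the potential~$e^{\varepsilon x}z$. If in addition $\Phi$ is fractional linear, a PET gives $\Phi=u$ with $K$ at most
quadratic, which reduces to Case~3.

Suppose that~\eqref{pot} has an irreducible covering of dimension at least two. By Lemma~\ref{normal} and Proposition~\ref{known}, a point
transformation makes its coefficient $a$ independent of derivatives. So $|d|^{-1/2}$ is affine in~$u$, and a PET gives $d=1$.
Equation~\eqref{dc} now has $a=1$ and an irreducible covering of dimension at least three. It is linearizable by Lemmas~\ref{two}
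and~\ref{typeI}. By Note~\ref{large} the same lemmas apply to~\eqref{pot}, which therefore has a nontrivial conservation law.
So we are in Case~3.

In the other cases the universal covering $\hat\E$ has dimension at most one over~\eqref{pot}. This settles Case~2. Suppose that this
dimension is one, and let $\hat\E$ be given by $w_x=A$, $w_t=B$. The compatible system $\psi_x=A_w\psi$, $\psi_t=B_w\psi$ has a nonzero
solution on~$\hat\E$. The field $\psi\p_w$ commutes with $D$ and~$D_t$. Straightening it makes $w$ the potential of a nontrivial
conservation law of~\eqref{pot}, which is impossible in Case~1.
\end{proof}

By Theorem~\ref{univ}, Case~2 reduces to a computation of contact symmetries. This computation overlaps with the classifications
in~\cite{AGI,IPS}. We carry it out in a form that needs no list of cases.

\begin{lemma}\label{case2}
In Case~2 every nonlocal symmetry of~\eqref{pot} is a Lie symmetry, unless the equation is PET-equivalent to the one with $d=u^{-4/3}$,
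$K=0$. For the latter, the nonlocal symmetries are spanned by the Lie symmetries and the prolongation of $x^2\p_x-3xu\p_u$.
\end{lemma}

\begin{proof}
By Theorem~\ref{univ}, a nonlocal symmetry of~\eqref{pot} equals $(D+\varepsilon)q$, where $q=\tau(t)z_t+W(t,x,z,p)$, $p=z_x$, is a
symmetry of $z_t=\Phi(u)$ with $u=z_{xx}+\varepsilon z_x$. Introduce the fields
\[
e_1=\p_x+p\p_z-\varepsilon p\p_p,\qquad e_2=\p_p,\qquad e_3=\p_z-\varepsilon\p_p.
\]
They satisfy $[e_2,e_1]=e_3$, $[e_1,e_3]=\varepsilon e_3$ and $[e_2,e_3]=0$. In this proof a subscript $i$ on $W,\xi,\eta,\lambda,\chi$
denotes the action of~$e_i$. Put $\xi=-W_2$, $\eta=W_1+\varepsilon W$ and $\lambda=W_z$. Since $DW=W_1+uW_2$, we have
$(D+\varepsilon)q=\tau v_t+\eta-\xi v_x$. The invariants of $e_3$ are $t,x,v$, so this is a Lie symmetry whenever $\xi_3=\eta_3=0$.
The commutation relations give
\begin{equation}\label{ids}
\lambda=\xi_1+\eta_2,\qquad \xi_3=-\lambda_2-\varepsilon\xi_2,\qquad \eta_3=\lambda_1+\varepsilon\xi_1,
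\end{equation}
and the determining equation is
\[
\bigl(\eta_1+(\eta_2-\xi_1)u-\xi_2u^2\bigr)\Phi'=(\lambda+\tau_t)\Phi+W_t.
\]

Consider the relations $\pi(u)\Phi'=\mu\Phi+\nu$ with constant coefficients and $\deg\pi\le2$. Two independent relations would make
$1/\Phi'$ and $\Phi/\Phi'$ polynomials of degree at most two. Then $\Phi$ would be rational, $\Phi'$ would have no residues, and so $\Phi$
would be fractional linear. Hence the determining equation is $\chi(t,x,z,p)$ times one fixed relation:
\[
M:=\begin{pmatrix}\xi_1&\xi_2\\ \eta_1&\eta_2\end{pmatrix}=\chi M_0+\kappa\,{\rm Id},\qquad W_t=\nu\chi,\qquad \kappa=-\tau_t/2.
\]
Here $M_0=(m_{ij})$ is constant, has trace~$\mu$, and $\pi=m_{21}+(m_{22}-m_{11})u-m_{12}u^2$. From $e_3=[e_2,e_1]$ and~\eqref{ids} we get
\begin{gather}
\xi_3=m_{11}\chi_2-m_{12}\chi_1=-\mu\chi_2-\varepsilon m_{12}\chi,\label{c1}\\
\eta_3=m_{21}\chi_2-m_{22}\chi_1=\mu\chi_1+\varepsilon(m_{11}\chi+\kappa).\label{c2}
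\end{gather}
So the symmetry is a Lie one if $\chi_1=\chi_2=0$, and we may assume that $\pi\ne0$. The discriminant of $\pi$ is $\mu^2-4\det M_0$.
If $\det M_0=0$, a fractional linear change of $u$ would turn the relation into $u\Phi'=\Phi+{\rm const}$ or $\Phi'={\rm const}$, which is
excluded. Thus $\det M_0\ne0$. As a linear system for $\chi_1$ and~$\chi_2$, equations~\eqref{c1} and~\eqref{c2} have the determinant
$\Delta=\det M_0+2\mu^2$.

1) $\Delta\ne0$, $\varepsilon=0$. Then $\chi_1=\chi_2=0$.

2) $\Delta\ne0$, $\varepsilon=1$. Solving the system gives $\chi_i=a_i\chi+b_i(t)$ for $i=1,2$, with constant~$a_i$.
So $\chi_3=a_1b_2-a_2b_1$ depends on $t$ only, and the commutation relations give $(a_1+1)\chi_3=a_2\chi_3=0$.
By~\eqref{c1} and~\eqref{c2}, the values $a_1=-1$, $a_2=0$ require $m_{12}=m_{22}=0$, contrary to $\det M_0\ne0$. Hence $\chi_3=0$.
Therefore $\xi_3$ and $\eta_3$ satisfy the equations $e_1f=f$, $e_2f=0$. So do $\chi_1$ and~$\chi_2$, since $\det M_0\ne0$.
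Thus $0=\chi_3=-\chi_2$. Applying $e_1$ to~\eqref{c2} gives $\mu\chi_1=0$.
If $\mu=0$, then $\nu\ne0$, and $W_t=\nu\chi$ shows that the only possibly nonzero entry of $M_t=\chi_tM_0+\kappa_t{\rm Id}$ is the lower
left one, $2\nu\chi_1$. The trace and the determinant give $\kappa_t=\chi_t=0$. So $\chi_1=0$ in either case.

3) $\Delta=0$, $\varepsilon=1$. Then $\mu\ne0$ and $\pi$ has the discriminant $9\mu^2>0$. Shifting $u$ by means of
$z\to z+{\rm const}\cdot x$, we make $m_{21}=0$, so that $m_{11}m_{22}\ne0$. Now $\eta_1=0$ gives $e_1\eta_3=\eta_3$, i.e.,
$e_1\chi_1=\chi_1$. Applying $e_1$ to~\eqref{c2} gives $\chi_1=0$. Then $m_{11}\chi=-\kappa(t)$, so $\chi_2=0$.

4) $\Delta=0$, $\varepsilon=0$. The discriminant is again $9\mu^2$, so a PET reduces the relation to $-3u\Phi'=\Phi$ and the equation to
$d=u^{-4/3}$, $K=0$. Here $M_0={\rm diag}(2,-1)$ and $W_t=0$. By~\eqref{c1}, $\chi_2=\xi_3=0$. As $\xi_2=0$, the functions $\xi$, $\chi$
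and $\eta_3=\chi_1$ depend on $(t,x)$ only. Since $\eta_1=0$ and $W_t=0$, the function $\eta_3$ is constant. The value $\eta_3=1$ is
realized by $W=xz-x^2p$, for which $D^2W=-3xu-x^2u_x$.
\end{proof}

In Case~3, equation~\eqref{pot} is the heat equation for $v$ or for~$e^v$. Let $\mathcal W$ be the Weyl algebra generated by $D$ and
$2tD+x$. These operators correspond to the Lie symmetries $\p_x$ and $2t\p_x-xu\p_u$ of $u_t=u_{xx}$. The local symmetries of this equation
are $\mathcal Au+h$, where $\mathcal A\in\mathcal W$ and $h_t=h_{xx}$~\cite{KP}. The nonlocal ones are obtained by passing to fractions.

\begin{theorem}\label{heat}
Any nonlocal symmetry $Q$ of the equation $u_t=u_{xx}$ satisfies
\begin{equation}\label{frac}
\mathcal BQ=\mathcal Au+h(t,x),\qquad \mathcal A,\mathcal B\in\mathcal W,\quad \mathcal B\ne0,\quad h_t=h_{xx}.
\end{equation}
The fraction $\mathcal B^{-1}\mathcal A$ is determined by $Q$ and vanishes only if $Q$ is a function of $(t,x)$.
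Every element of the skew field of fractions of $\mathcal W$ occurs.
\end{theorem}

\begin{proof}
Write $\dv Q=S\omega$ with $S\in\F[D]$. Both $S$ and $P$ intertwine $D_t-L$ with $D_t-D^2$. So the pseudodifferential operator
$R=SP^{-1}=\sum_{k\le m}r_kD^k$ satisfies $R_t=[D^2,R]$, i.e., $2Dr_{k-1}=D_tr_k-D^2r_k$. By Lemma~\ref{free} and descending induction,
each $r_k$ is a polynomial in $x$ with coefficients depending on~$t$. These coefficients are analytic on a common interval, since only the
leading coefficient of $P$ is inverted in computing~$R$.

By the Ore property, $BR$ is a differential operator for some nonzero $B=\sum_ib_iD^i\in\F[D]$. This is a homogeneous linear system for
the~$b_i$ whose coefficients are polynomial in $x$ and analytic in~$t$. Hence it has a nonzero solution of the same kind.
Fix $t_0$ with $B|_{t_0}\ne0$. In $B|_{t_0}$ and $(BR)|_{t_0}$, replace $x$ by $x+2(t-t_0)D$. This gives
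$\mathcal B,\mathcal A\in\mathcal W$. The operator $T=\mathcal BR-\mathcal A$ satisfies $T_t=[D^2,T]$ and vanishes at~$t_0$.
So all its $t$-derivatives vanish there, and $T=0$. Thus $\dv(\mathcal BQ-\mathcal Au)=0$, which gives~\eqref{frac}.

Conversely, \eqref{frac} implies $\mathcal B^{-1}\mathcal A=R$, and $R=0$ means $\dv Q=0$. For any $\mathcal A$ and $\mathcal B\ne0$,
equation~\eqref{frac} is compatible with $Q_t=Q_{xx}$. It defines a covering, on whose components $Q$ is a nonlocal symmetry.
\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
Let $Q$ be a nonlocal symmetry, of any order and in any irreducible covering, of an equation from class~\eqref{dc}.
After passing to a larger covering if necessary, the following holds.

{\rm(a)} If the equation is neither linearizable nor PET-equivalent to $u_t=(u^{-4/3}u_x)_x$, then $Q$ is induced by a Lie symmetry
of~\eqref{pot}.

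{\rm(b)} If it is PET-equivalent to $u_t=(u^{-4/3}u_x)_x$, then $Q$ is the sum of such a symmetry and a constant multiple of the PET image
of the Lie symmetry $x^2\p_x-3xu\p_u$.

{\rm(c)} If it is linearizable, then a PET, possibly followed by $v\to e^v$, maps~\eqref{pot} to the heat equation, and $Q$ is induced by
a symmetry~\eqref{frac} of the latter.

\noindent Hence all nonlocal symmetries in class~\eqref{dc} are generated from Lie symmetries in this class by prolongation to nonlocal
variables, by the transformations of Theorem~\ref{old} and, in case~{\rm(c)}, by forming rational expressions in Lie symmetry operators.
\end{theorem}

\begin{proof}
Take a component of the product of the given covering with~\eqref{pot} and apply~\eqref{lift}. This gives $Q=Dq$, where $q$ is a nonlocal
symmetry of~\eqref{pot}. In Case~1 of Table~1, $q$ is a contact symmetry by Theorem~\ref{univ} and hence a Lie symmetry by
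Proposition~\ref{known}. Cases~2 and~3 are covered by Lemma~\ref{case2} and Theorem~\ref{heat}. The last assertion then follows from
Theorem~\ref{old}.
\end{proof}

\begin{note}
By~\eqref{pet}, case~(b) consists of the equations with $k={\rm const}$ and $d=\pm(\alpha u+\beta)^{-4/3}(\gamma u+\delta)^{-2/3}$,
where $\alpha\delta\ne\beta\gamma$. For $d=u^{-2/3}$ the additional symmetry is the one found in~\cite{AGI}.
\end{note}

\section{An equation with five nonlocal variables}

Consider the affine curve-shortening equation
\begin{equation}\label{aff}
z_t=3z_{yy}^{1/3}.
\end{equation}
Its right-hand side is not fractional linear in $z_{yy}$, so it is not contact equivalent to a quasi-linear equation.
By Lemma~\ref{normal} and Note~\ref{large}, no equation covered by it is linearizable.

Under this flow, the affine curvature $\varkappa$ and the affine arc length $s$ satisfy $\varkappa_t=\varkappa_{ss}+4\varkappa^2$ and
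$(\dd s)_t=-2\varkappa\,\dd s$ along the affine normals~\cite{ST}. Therefore $x=\varkappa$ and $u=1/\varkappa_s$ satisfy
\[
u_t=(u^{-2}u_x)_x-4(x^2u)_x-2xu.
\]
Since $\varkappa$ is of order four, \eqref{aff} is an irreducible covering of this equation with the five nonlocal variables
$y,z,z_1,z_2,z_3$. So the bound $N\le5$ is sharp.

The bound of four potentials is sharp as well. Equation~\eqref{aff} admits the algebra $\langle\p_z,\p_y,y\p_z,y\p_y-z\p_z\rangle$, in which
the first $j$ basis elements span an ideal for each~$j$. Any $t$-preserving contact symmetry can be straightened to~$\p_z$. Then $z$ is a
potential for the equation satisfied by~$z_y$, and the symmetries normalizing $\p_z$ descend to that equation. Four such steps
present~\eqref{aff} as a potential system with four potentials.

\section{Conclusion}

We have shown that the reducibility of potential symmetries to Lie ones in class~\eqref{dc} extends to arbitrary finite sets of nonlocal
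variables and to symmetries of arbitrary order. With contact symmetries in place of Lie ones, it holds for every non-linearizable
second-order evolution equation. For class~\eqref{gen} this answers the question of~\cite{PI} on wider classes.

The results are local and analytic, and nonclassical symmetries are not treated. Theorem~\ref{heat} describes all nonlocal symmetries of the
heat equation, but it does not list the potential systems on which they act as point symmetries. The proof of Theorem~\ref{scalar} uses the
second order of the equation, and it remains to be seen what replaces Theorem~\ref{alt} for higher orders.

\end{document}
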